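\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
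\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title[Exact error of the Langevin approximation]{The Exact Error of the Langevin Approximation to Same Marginal Schr\"odinger Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two point law of a stationary Langevin diffusion is known to approximate the Schr\"odinger bridge from its stationary density $\rho$ to itself, with an error $o(\eps^2)$ in relative entropy at temperature $\eps$. We find the exact error. For every positive $C^3$ density with finite second moment and Fisher information, $\eps^{-4}$ times the relative entropy of the Langevin law with respect to the bridge converges to $\frac1{144}\int|\nabla^2\cU|^2d\rho\in(0,\infty]$, where $\cU=\Delta\sqrt\rho/(2\sqrt\rho)$. For log-concave $\rho$ this limit is an upper bound at every temperature and in every dimension. The reverse relative entropy has the same asymptotics under a one-sided growth condition, and can be infinite without it. As consequences, we expand the Schr\"odinger cost to fourth order and the entropic Brenier map to second order.
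\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Write $\cP_2(\R^d)$ for the Borel probability measures on $\R^d$ with finite second moment, and identify an absolutely continuous measure with its density. We denote relative entropy by $H(\cdot|\cdot)$, Fisher information by $I(\rho)=\int|\nabla\log\rho|^2d\rho$, and the set of couplings of $\rho$ with itself by $\Pi(\rho,\rho)$. Fix $\rho=e^{-g}\in\cP_2(\R^d)$ and let $p_\eps(x,y)=(2\pi\eps)^{-d/2}e^{-|x-y|^2/2\eps}$.

This paper compares two elements of $\Pi(\rho,\rho)$. The first is the \textbf{same marginal Schr\"odinger bridge} at temperature $\eps$ (see \cite{Leo14}),
\[
\pi_\eps:=\argmin_{\pi\in\Pi(\rho,\rho)}H(\pi|\mu_\eps),\qquad \mu_\eps(x,y):=\rho(x)p_\eps(x,y).
\]
The second is $\ell_\eps:=\mathrm{Law}(X_0,X_\eps)$, where $X$ is the stationary \textbf{Langevin diffusion}
\begin{equation}\label{eq:sde}
dX_t=-\tfrac12\nabla g(X_t)\,dt+dB_t,\qquad X_0\sim\rho .
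\end{equation}
The comparison is governed by the \textbf{harmonic characteristic} $\cU:=\frac18|\nabla g|^2-\frac14\Delta g$. Agarwal, Harchaoui, Mulcahy and Pal \cite[Theorem 1]{AHMP25} proved that
\begin{equation}\label{eq:old}
H(\ell_\eps|\pi_\eps)+H(\pi_\eps|\ell_\eps)=o(\eps^2).
\end{equation}
Their hypotheses are that $g$ is $C^3$ and tends to infinity, that $\rho$ is subexponential with finite entropy and Fisher information, and that $\cU$ is bounded below with a gradient of polynomial growth. They also computed that, for $\rho=N(0,1)$, the left side of \eqref{eq:old} is asymptotic to $\eps^4/1152$, and they raised the problem of making their general estimate quantitative.

We determine the order and the constant for general $\rho$. Put
\[
\cK_1:=\int|\nabla\cU|^2d\rho,\qquad \cK_2:=\int|\nabla^2\cU|^2d\rho ,
\]
with the Hilbert--Schmidt norm on matrices, and with $\cK_2=+\infty$ if the distributional Hessian of $\cU$ is not locally square integrable. Assuming only $g\in C^3$ and $I(\rho)<\infty$, Theorem \ref{thm:main} states that
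\begin{equation}\label{eq:new}
\lim_{\eps\downarrow0}\frac{H(\ell_\eps|\pi_\eps)}{\eps^4}=\frac{\cK_2}{144}\in(0,+\infty].
\end{equation}
So the error is $O(\eps^4)$ exactly when $\cK_2<\infty$, and it is never $o(\eps^4)$. No further tail, growth or curvature condition is needed. The theorem also gives $H(\ell_\eps|\pi_\eps)\le C_d\cK_2\eps^4$ for all $\eps>0$, and for log-concave $\rho$ one may take $C_d=1/144$.

The reverse relative entropy is more delicate. It can be infinite for every $\eps$ even though $\cK_2<\infty$ (Proposition \ref{prop:sharp}). Theorem \ref{thm:reverse} shows that it obeys \eqref{eq:new} under an upper bound on $\cU$ that is weaker than the hypotheses of \cite{AHMP25}. Under exactly those hypotheses, we can therefore replace \eqref{eq:old} by
\[
H(\ell_\eps|\pi_\eps)+H(\pi_\eps|\ell_\eps)=o(\eps^3),\qquad
\lim_{\eps\downarrow0}\frac{H(\ell_\eps|\pi_\eps)+H(\pi_\eps|\ell_\eps)}{\eps^4}=\frac{\cK_2}{72}.
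\]
The first estimate, which matters when $\cK_2=\infty$, is also best possible.

The same estimates apply to the \textbf{barycentric projection}, or entropic Brenier map, $\cB_\eps(x):=\E_{\pi_\eps}[Y|X=x]$. Theorem \ref{thm:score} shows that, if $\cK_1<\infty$, then in $L^2(\rho)$
\[
\cB_\eps=\Id+\frac\eps2\nabla\log\rho+\frac{\eps^2}2\nabla\cU+o(\eps^2).
\]
The first order part of this expansion holds even if $\cK_1=\infty$.

\textbf{Discussion on Earlier Work.}
The appearance of the score $\nabla\log\rho$ in entropic self-transport is used in \cite{SABP22,Mor24}, and the first order expansion of $\cB_\eps$ is proved for semiconvex $g$ in \cite[Theorem 2]{AHMP25}. Mulcahy and Pal extend \eqref{eq:old} to manifolds, with the same rate $o(\eps^2)$, in \cite{MP25}. In \cite{MP26} they obtain the first order expansion for two different strongly log-concave marginals. Conforti and Tamanini \cite{CT21} expand the Schr\"odinger cost up to $o(\eps)$, and \cite[Corollary 1]{AHMP25} reaches $o(\eps^2)$ for equal marginals.

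On the flat torus, Yao, Kim and Schiebinger \cite{YKS26} expand the cost and the potentials to any order, for smooth densities bounded away from zero. In that setting higher order expansions are thus already available, and one can presumably derive the analogue of \eqref{eq:new} from them. Their constants depend on the minimum of the density and on H\"older norms of high order. We work on $\R^d$, where no density is bounded away from zero, and all our upper bounds on $H(\ell_\eps|\pi_\eps)$ depend on $\rho$ only through $\cK_1$ or $\cK_2$. Our starting point, the comparison of $\ell_\eps$ and $\pi_\eps$ through the Feynman--Kac form of the Langevin kernel, is taken from \cite{AHMP25}.

\textbf{Outline of the paper.}
Section \ref{sec:prelim} collects the facts we need about the two couplings. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:reverse}, the examples showing that they are sharp, and the expansion of the cost. Section \ref{sec:applications} treats the entropic Brenier map and the Markov operators of the bridge.

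\section{Preliminaries}\label{sec:prelim}
The following is in force throughout the paper.

\begin{assumption}\label{ass:basic}
$\rho=e^{-g}\in\cP_2(\R^d)$, $g\in C^3(\R^d)$ and $I(\rho)<\infty$.
\end{assumption}

It implies $\log\rho\in L^1(\rho)$. We write $\|\cdot\|_q$ for the norm of $L^q(\rho)$, $\langle\cdot,\cdot\rangle$ for the pairing with respect to Lebesgue measure, $A:A'$ for the Hilbert--Schmidt product, and $f\oplus f$ for the function $f(x)+f(y)$. Constants $C_d$ depend only on the dimension. We fix smooth compactly supported cutoffs $\zeta_R=\zeta_1(\cdot/R)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ near the origin. Set
\[
\psi:=\sqrt\rho,\qquad b:=\tfrac12\nabla\log\rho,\qquad \xi:=\nabla\cU,\qquad L:=\tfrac12\Delta+b\cdot\nabla .
\]
Then $2\cU=\Div b+|b|^2=\Delta\psi/\psi$ and, coordinate by coordinate, $Lx=b$ and $Lb=\xi$. Hence, for compactly supported vector fields $V\in W^{1,1}$,
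\begin{align}
\int\Div V\,d\rho&=-2\int V\cdot b\,d\rho,\label{eq:ibp1}\\
\int\nabla V:\nabla b\,d\rho&=-2\int V\cdot\xi\,d\rho.\label{eq:ibp2}
\end{align}
Using $\zeta_R$, one extends \eqref{eq:ibp1} to $V\in C^1$ with $V$, $\Div V$ and $V\cdot b$ in $L^1(\rho)$.

We recall some standard facts about \eqref{eq:sde}; see \cite{BGL14,FOT11}. Its Dirichlet form is $\frac12\|\nabla f\|_2^2$ on the weighted Sobolev space $W^{1,2}(\rho)$, in which $C_c^\infty$ is dense. This space contains the constants, so the diffusion does not explode. Let $G_t=e^{tL}$ be its self-adjoint semigroup on $L^2(\rho)$. Any $f\in C^2$ with $f,Lf\in L^2(\rho)$ lies in the domain of $L$: testing $Lf$ against $\zeta_R^2f$ shows $\nabla f\in L^2(\rho)$. Let $\sm$ be the sum of the spectral measures of $-L$ at the coordinate functions $x_1,\dots,x_d$. If $\cK_1<\infty$, then $x$ and $b$ are in the domain of $L$, and so $\nabla b\in L^2(\rho)$ and
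\begin{equation}\label{eq:moments}
\int\lambda^2d\sm=\tfrac14I(\rho),\qquad\int\lambda^4d\sm=\cK_1,\qquad\int\lambda^5d\sm=\tfrac12\cK_2 .
\end{equation}

Let $Q$ and $W$ be the laws on $C([0,\eps];\R^d)$ of \eqref{eq:sde} and of Brownian motion started from $\rho$. Write $X$ for the coordinate process, and $\E^{x,y}$ for expectation under the Brownian bridge from $x$ to $y$ over $[0,\eps]$. By Girsanov's theorem and It\^o's formula,
\[
\frac{dQ}{dW}=\frac{\psi(X_\eps)}{\psi(X_0)}e^{-\int_0^\eps\cU(X_t)dt},\qquad H(Q|W)=\frac\eps8I(\rho).
\]
Therefore $H(\ell_\eps|\mu_\eps)\le\frac\eps8I(\rho)$ and
\begin{equation}\label{eq:ell}
\ell_\eps(x,y)=\psi(x)\psi(y)p_\eps(x,y)e^{-c_\eps(x,y)},\qquad c_\eps(x,y):=-\log\E^{x,y}e^{-\int_0^\eps\cU(X_t)dt}.
\end{equation}

Let $P_t$ be the heat semigroup with kernel $p_t$. By \cite[Theorem 4.2]{Nut21} and symmetry, there is $w_\eps\in L^1(\rho)$ such that, with $a_\eps:=\psi e^{-w_\eps}$,
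\begin{equation}\label{eq:pi}
\pi_\eps(x,y)=a_\eps(x)a_\eps(y)p_\eps(x,y),\qquad P_\eps a_\eps=\psi e^{w_\eps}.
\end{equation}
The second identity is the marginal constraint. It shows that $w_\eps$ has a $C^3$ version. From \eqref{eq:ell} and \eqref{eq:pi},
\begin{equation}\label{eq:costs}
H(\ell_\eps|\mu_\eps)=-\int c_\eps\,d\ell_\eps,\qquad H(\pi_\eps|\mu_\eps)=-2\int w_\eps\,d\rho,
\end{equation}
and we get the Pythagorean identity of \cite{Csi75},
\begin{equation}\label{eq:pyth}
H(\ell_\eps|\pi_\eps)=H(\ell_\eps|\mu_\eps)-H(\pi_\eps|\mu_\eps).
\end{equation}
We also use the entropic Benamou--Brenier formula \cite[Corollary 5.8]{GLR17}, in the form recalled in \cite[Section 2]{AHMP25} for $\rho\in\cP_2(\R^d)$ with finite entropy and Fisher information:
\begin{equation}\label{eq:BB}
H(\pi_\eps|\mu_\eps)=\inf\int_0^1\Big(\frac1{2\eps}\|v_t\|^2_{L^2(\rho_t)}+\frac\eps8I(\rho_t)\Big)dt .
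\end{equation}
The infimum is over solutions of $\partial_t\rho_t+\Div(v_t\rho_t)=0$ with $\rho_0=\rho_1=\rho$. It is needed only for Theorem \ref{thm:main}(3) and Theorem \ref{thm:score}.

We close this section with an a priori bound on the potentials.

\begin{lemma}\label{lem:apriori}
We have $P_\eps a_\eps\le C_d\eps^{-d/4}$ on $\R^d$. On each compact set, $P_\eps a_\eps$ is bounded uniformly in $\eps\in(0,1]$.
\end{lemma}
\begin{proof}
Tile $\R^d$ by cubes $\Gamma$ of side $\sqrt\eps$. Since $\pi_\eps(\Gamma\times\Gamma)\le\rho(\Gamma)$, we have $\int_\Gamma a_\eps\le C_d\eps^{d/4}\rho(\Gamma)^{1/2}$. Hence
\[
P_\eps a_\eps(x)\le C_d\,\eps^{-d/4}\sum_\Gamma e^{-\mathrm{dist}(x,\Gamma)^2/2\eps}\rho(\Gamma)^{1/2}.
\]
The first claim follows from $\rho(\Gamma)\le1$. For $x$ in a compact set and $\eps\le1$, the cubes within distance $1$ of $x$ have $\rho(\Gamma)\le C\eps^{d/2}$. The others contribute at most $C_d\eps^{-d/4}e^{-1/4\eps}$.
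\end{proof}

\section{Sharp Approximation of the Schr\"odinger Bridge by Langevin Diffusion}\label{sec:main}
The main results of this section are Theorems \ref{thm:main} and \ref{thm:reverse}. The first needs only Assumption \ref{ass:basic}. The second needs the following upper bound on $\cU$.

\begin{assumption}\label{ass:growth}
There are a convex function $\cV:\R^d\to[0,\infty)$ and $\tau>0$ such that $\cU\le\cV$ and $P_\tau\cV\in L^4(\rho)$.
\end{assumption}

The hypotheses of \cite{AHMP25} imply Assumptions \ref{ass:basic} and \ref{ass:growth}, with $\cV=C(1+|x|)^n$, and they imply $\cK_1<\infty$. Our two assumptions also allow heavy tails, such as Student densities with finite variance, and very light tails, such as $\rho\propto e^{-\cosh x}$. In both examples $\cK_2<\infty$. For $\rho=N(0,\Sigma)$ one finds $\cK_2=\frac1{16}\Tr\Sigma^{-4}$.

We first show that $\cK_1$ and $\cK_2$ control the lower order quantities that have the same scaling. This is what removes all tail conditions from Theorem \ref{thm:main}. The lemma is in the spirit of the inequality of Lions and Villani \cite{LV95}, and the use of $Lb=\xi$ follows the pattern of the gradient estimate of Cheng and Yau \cite{CY75}.

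\begin{lemma}\label{lem:GN}
Let $j\in\{1,2\}$ and $p=2j+4$. Then
\[
\int\big(|b|^p+|\cU|^{p/2}+|\xi|^{p/3}\big)\,d\rho\le C_d\,\cK_j .
\]
In particular $\cK_2>0$, and $\cK_2<\infty$ implies $\cK_1<\infty$.
\end{lemma}
\begin{proof}
Assume $\cK_j<\infty$. Let $\zeta=\zeta_R$ and $\eta=\sup|\nabla\zeta|$. Write $\lesssim$ for inequality up to a factor $C_d$. The quantities
\[
\sB=\|\zeta b\|_p,\quad \sY=\|\zeta^2\cU\|_{p/2}^{1/2},\quad \sX=\|\zeta^3\xi\|_{p/3}^{1/3},\quad \sS=\Big(\int\zeta^p|b|^{p-4}|\nabla b|^2d\rho\Big)^{1/p}
\]
are finite by continuity. Each estimate below follows from H\"older's inequality for the probability measure $\rho$.

Take $V=\zeta^p|b|^{p-2}b$ in \eqref{eq:ibp1}. This gives $\sB^p\lesssim\sS^{p/2}\sB^{p/2}+\eta\sB^{p-1}$, so $\sB\lesssim\sS+\eta$. Next take $V=\zeta^p|b|^{p-4}b$ in \eqref{eq:ibp2}. Since $\nabla(|b|^{p-4}b):\nabla b\ge|b|^{p-4}|\nabla b|^2$, we get
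\[
\sS^p\lesssim\sB^{p-3}\sX^3+\eta\,\sS^{p/2}\sB^{p/2-1}.
\]
The two bounds together yield $\sB+\sS\lesssim\sX+\eta$. Now take $V=\zeta^p|\cU|^{p/2-2}\cU\,b$ in \eqref{eq:ibp1} and use $\Div b=2\cU-|b|^2$. Then $\sY^p\lesssim\sY^{p-2}\sB^2+\sY^{p-4}\sX^3\sB+\eta\sY^{p-2}\sB$. Altogether,
\begin{equation}\label{eq:BSY}
\sB+\sS+\sY\lesssim\sX+\eta .
\end{equation}
For $j=1$ we have $\sX^6\le\cK_1$, and we conclude by letting $R\to\infty$.

Let $j=2$. Put $\sK=\cK_2^{1/8}$ and $\sN=(\int\zeta^8|\xi|^{4/3}|\nabla b|^2d\rho)^{1/8}$. The field $\xi$ is continuous and in $W^{1,2}_{\mathrm{loc}}$, so we may take $V=\zeta^8|\xi|^{4/3}b$ in \eqref{eq:ibp2}:
\begin{align*}
\sN^8&\lesssim\int\Big(\zeta^8|\xi|^{7/3}|b|+\zeta^8|\nabla\xi||\xi|^{1/3}|b||\nabla b|+\eta\zeta^7|\xi|^{4/3}|b||\nabla b|\Big)d\rho\\
&\lesssim\sX^7\sB+\sK^4\sN^2\sS^2+\eta\,\sN^4\sX^2\sB .
\end{align*}
For the middle term we wrote $|\xi|^{1/3}|b||\nabla b|$ as the geometric mean of $|\xi|^{2/3}|\nabla b|$ and $|b|^2|\nabla b|$. By \eqref{eq:BSY}, it follows that $\sN\lesssim\sX+\sK+\eta$. Finally, $V=\zeta^8|\xi|^{2/3}\xi$ in \eqref{eq:ibp2} gives
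\[
\sX^8\lesssim(\sK^4+\eta\sX^3)\,\sN^4\lesssim(\sK^4+\eta\sX^3)(\sX+\sK+\eta)^4 .
\]
Thus $\sX\lesssim\sK+\eta$, and we let $R\to\infty$. The last two claims hold because $b\not\equiv0$ and $\|\xi\|_2\le\|\xi\|_{8/3}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho$ satisfy Assumption \ref{ass:basic}.
\begin{itemize}
\item[(1)] In $(0,+\infty]$,
\[
\lim_{\eps\downarrow0}\frac{H(\ell_\eps|\pi_\eps)}{\eps^4}=\frac{\cK_2}{144}\le\liminf_{\eps\downarrow0}\frac{H(\pi_\eps|\ell_\eps)}{\eps^4}.
\]
\item[(2)] For all $\eps>0$, $H(\ell_\eps|\pi_\eps)\le C_d\min(\cK_1\eps^3,\cK_2\eps^4)$. If $\cK_1<\infty$, then $H(\ell_\eps|\pi_\eps)=o(\eps^3)$.
\item[(3)] If $g$ is convex, then $H(\ell_\eps|\pi_\eps)\le\cK_2\,\eps^4/144$ for all $\eps>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:reverse}
Let $\rho$ satisfy Assumptions \ref{ass:basic} and \ref{ass:growth}. Then
\[
\lim_{\eps\downarrow0}\frac{H(\pi_\eps|\ell_\eps)}{\eps^4}=\frac{\cK_2}{144},\qquad
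\lim_{\eps\downarrow0}\frac{H(\ell_\eps|\pi_\eps)+H(\pi_\eps|\ell_\eps)}{\eps^4}=\frac{\cK_2}{72}.
\]
If $\cK_1<\infty$, then $H(\ell_\eps|\pi_\eps)+H(\pi_\eps|\ell_\eps)=o(\eps^3)$.
\end{theorem}

We comment on sharpness before turning to the proofs. For $N(0,1)$ we have $\cK_2/72=1/1152$, the value computed in \cite{AHMP25}. By part (1) of Theorem \ref{thm:main}, the constant in part (3) is optimal for every log-concave $\rho$ with $\cK_2<\infty$. We do not know whether part (3) holds without convexity, or even whether $C_d$ in part (2) can be taken independent of $d$. The next result shows that Assumption \ref{ass:growth} cannot be dropped and that $o(\eps^3)$ cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $d=1$.
\begin{itemize}
\item[(1)] There is a smooth positive subgaussian density with $I(\rho)<\infty$ and $\cK_2<\infty$ such that $H(\pi_\eps|\ell_\eps)=+\infty$ for every $\eps>0$.
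\item[(2)] Let $\omega$ be a positive function with $\omega(\eps)\to0$ as $\eps\downarrow0$. There is $h\in C_c^3(\R)$ such that $\rho\propto\exp(-x^2/2-h)$, which satisfies the hypotheses of \cite{AHMP25}, has
\[
\limsup_{\eps\downarrow0}\frac{\min\{H(\ell_\eps|\pi_\eps),H(\pi_\eps|\ell_\eps)\}}{\eps^3\omega(\eps)}=+\infty .
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We estimate the two costs in \eqref{eq:pyth} separately. After introducing a dual functional in Step 1, we bound the Langevin cost from above in Step 2 and the Schr\"odinger cost from below in Step 3. The terms of order $\eps$ and $\eps^3$ cancel. Step 4 proves the matching lower bound with test functions that annihilate the unknown potentials. Step 5 removes the error of Step 3 when $g$ is convex.

\textbf{Step 1.} Duality.

Let $\Psi(t):=e^t-1-t\ge0$. For $\phi\in L^1(\rho)$ such that $\alpha:=\psi e^{-\phi}\in L^2(dx)$, define
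\[
\cF_\eps(\phi):=\langle\alpha,P_\eps\alpha\rangle-1+2\int\phi\,d\rho,\qquad \tilde c:=c_\eps-\phi\oplus\phi,\qquad r:=w_\eps-\phi .
\]
We have $\alpha(x)\alpha(y)p_\eps(x,y)=e^{\tilde c}\ell_\eps=e^{r\oplus r}\pi_\eps$. So \eqref{eq:costs} gives
\begin{align}
\cF_\eps(\phi)+H(\ell_\eps|\mu_\eps)&=\int\Psi(\tilde c)\,d\ell_\eps,\label{eq:gap1}\\
\cF_\eps(\phi)+H(\pi_\eps|\mu_\eps)&=\int\Psi(r\oplus r)\,d\pi_\eps\ge2\int\Psi(r)\,d\rho\ge0 .\label{eq:gap2}
\end{align}
The first inequality in \eqref{eq:gap2} is equivalent to $\int e^rd\rho\le\frac12(\langle\alpha,P_\eps\alpha\rangle+1)$. This holds because $\int e^rd\rho=\langle P_{\eps/2}\alpha,P_{\eps/2}a_\eps\rangle$ and $\langle a_\eps,P_\eps a_\eps\rangle=1$.

\textbf{Step 2.} If $\cK_1<\infty$, then for all $\eps>0$
\begin{equation}\label{eq:langevincost}
H(\ell_\eps|\mu_\eps)\le\frac\eps8I(\rho)-\frac{\eps^3}{24}\cK_1+R_\eps,\qquad R_\eps:=\int\min\Big(\frac{\eps^4\lambda^5}{72},\frac{\eps^3\lambda^4}{12}\Big)d\sm .
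\end{equation}
By \eqref{eq:moments} and dominated convergence, $R_\eps\le\min(\cK_1\eps^3/12,\cK_2\eps^4/144)$ and $R_\eps=o(\eps^3)$.

Under $W$, the process $\beta_t=X_t-X_0-\int_0^t\frac{X_\eps-X_s}{\eps-s}ds$ is a Brownian motion in the filtration enlarged by $X_\eps$. Define
\[
\Phi_t:=(\eps-t)\Big(\frac13\xi(X_t)+\frac16\xi(X_\eps)\Big),\qquad F:=-\int_0^\eps\Phi_t\cdot d\beta_t-\frac12\int_0^\eps|\Phi_t|^2dt .
\]
Exponential local martingales are supermartingales, so $\E_W[e^F|X_0,X_\eps]\le1$. Thus the measure $\frac{\ell_\eps}{\mu_\eps}(X_0,X_\eps)e^FW$ has mass at most one, and the relative entropy of $Q$ with respect to it is nonnegative. Provided $F\in L^1(Q)$, this says
\begin{equation}\label{eq:DV}
H(\ell_\eps|\mu_\eps)\le\frac\eps8I(\rho)-\E_QF .
\end{equation}
To compute $\E_QF$, write
\begin{align*}
\int_0^\eps\Phi_t\cdot d\beta_t={}&\frac13\int_0^\eps(\eps-t)\xi(X_t)\cdot dX_t-\frac13\int_0^\eps\xi(X_t)\cdot(X_\eps-X_t)\,dt\\
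&+\frac16\,\xi(X_\eps)\cdot\int_0^\eps(2X_t-X_0-X_\eps)\,dt .
\end{align*}
The It\^o integral is a limit in probability of Riemann sums. It is therefore the same in both filtrations and under the equivalent measures $W$ and $Q$. Under $Q$ we have $dX_t=b(X_t)dt+dB_t$, and $x,b,\xi\in L^2(\rho)$. So $F\in L^1(Q)$, and the $dB_t$ part has mean zero. Since $b=Lx$ and $\xi=L^2x$, the spectral theorem gives $\int\xi\cdot b\,d\rho=-\int\lambda^3d\sm$ and
\[
\E_Q[\xi(X_s)\cdot X_t]=\int\lambda^2e^{-\lambda|t-s|}d\sm,\qquad \E_Q[\xi(X_s)\cdot\xi(X_t)]=\int\lambda^4e^{-\lambda|t-s|}d\sm .
\]
Hence $\E_QF=\int\lambda\,\kappa(\lambda\eps)\,d\sm$, where
\[
\kappa(u)=\frac13\int_0^u(e^{-s}-1+s)\,ds+\frac{u(1+e^{-u})-2(1-e^{-u})}6-\int_0^us^2\Big(\frac5{72}+\frac{e^{-s}}{18}\Big)ds .
\]
We have $\kappa(0)=0$ and $\kappa'(u)=u^2\vartheta(u)$, with
\[
\vartheta(u)=\int_0^1\frac{2-s}6e^{-su}ds-\frac5{72}-\frac{e^{-u}}{18}.
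\]
Clearly $\vartheta(0)=\frac18$ and $\vartheta\ge-\frac18$ on $[0,\infty)$. Using $e^{-su}\le1-s+se^{-u}$, we also get
\[
\vartheta'(u)=-\int_0^1\frac{s(2-s)}6e^{-su}ds+\frac{e^{-u}}{18}\ge-\frac{3+e^{-u}}{72}\ge-\frac1{18}.
\]
So $\kappa(u)\ge\frac{u^3}{24}-\min(\frac{u^4}{72},\frac{u^3}{12})$, and \eqref{eq:langevincost} follows from \eqref{eq:DV}.

\textbf{Step 3.} Let $j\in\{1,2\}$, $\cK_j<\infty$ and $\phi_\eps:=\arsinh(\eps\,\cU/2)$. Then
\begin{equation}\label{eq:dualcost}
\cF_\eps(\phi_\eps)\le-\frac\eps8I(\rho)+\frac{\eps^3}{24}\cK_1+R'_\eps,\qquad 0\le R'_\eps\le C_d\cK_j\eps^{j+2},\quad R'_\eps=o(\eps^{j+2}).
\end{equation}

Let $\Lambda=-\frac12\Delta$ on $L^2(dx)$, so that $P_\eps=e^{-\eps\Lambda}$, and let $\sn$ be the spectral measure of $\Lambda$ at $\psi$. We have
\[
\Lambda\psi=-\cU\psi,\qquad\nabla(\cU\psi)=(\xi+\cU b)\psi,
\]
and, when $j=2$, also $\Lambda^2\psi=(\frac12\Delta\cU+b\cdot\xi+\cU^2)\psi$. Lemma \ref{lem:GN} and H\"older's inequality then give
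\begin{equation}\label{eq:sobolev}
\int\lambda^{j+2}d\sn+\int|\cU|^{j+2}d\rho\le C_d\cK_j .
\end{equation}
Moreover $\int\lambda\,d\sn=\frac18I(\rho)$, and \eqref{eq:ibp1} with $V=\cU^2b$ shows that
\begin{equation}\label{eq:third}
\int\lambda^3d\sn=\frac12\|\xi+\cU b\|_2^2=\frac12\cK_1-\int\cU^3d\rho .
\end{equation}

Put $s=-\eps\,\cU/2$ and $u=s+\sqrt{1+s^2}-1$. Then $\phi_\eps=-\arsinh s$ and $\alpha=\psi+\psi u\in L^2(dx)$. Let $\sT=\tanh(\eps\Lambda/2)=(1-P_\eps)(1+P_\eps)^{-1}$. Expanding $\langle\alpha,P_\eps\alpha\rangle$ and completing the square in $\psi u$, we find
\[
\cF_\eps(\phi_\eps)=-2\langle\psi,\sT\psi\rangle+\big\langle\psi u-\sT\psi,(1+P_\eps)(\psi u-\sT\psi)\big\rangle+\int(2u-u^2-2\arsinh s)\,d\rho .
\]
Since $s\psi=\frac\eps2\Lambda\psi$, we have $\psi u-\sT\psi=e_1+e_2$, where
\[
e_1=\big(\tfrac\eps2\Lambda-\sT\big)\psi,\qquad e_2=\big(\sqrt{1+s^2}-1\big)\psi .
\]
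Now use $1+P_\eps\le2$ and the identity
\[
2\big(\sqrt{1+s^2}-1\big)^2+2u-u^2-2\arsinh s=-4\int_0^s\big(\sqrt{1+t^2}-1\big)dt=:\Omega(s).
\]
With norms taken in $L^2(dx)$, we obtain
\begin{equation}\label{eq:Fbound}
\cF_\eps(\phi_\eps)\le-2\langle\psi,\sT\psi\rangle+\int\Omega(s)\,d\rho+2\|e_1\|^2+4\|e_1\|\|e_2\| .
\end{equation}
Let $\Upsilon(t)=\min(|t|^3,|t|^5)$. For a universal constant $C$ and all real $t$,
\[
\Big|2\tanh\frac t2-t+\frac{t^3}{12}\Big|+\Big(\frac t2-\tanh\frac t2\Big)^2+\Big|\Omega(t)+\frac23t^3\Big|\le C\,\Upsilon(t).
\]
Set $\upsilon_\eps=\int\Upsilon(\eps\lambda)\,d\sn+\int\Upsilon(s)\,d\rho$. By \eqref{eq:third}, the first two terms on the right of \eqref{eq:Fbound} sum to
\[
-\frac\eps8I(\rho)+\frac{\eps^3}{12}\Big(\int\lambda^3d\sn+\int\cU^3d\rho\Big)+O(\upsilon_\eps)=-\frac\eps8I(\rho)+\frac{\eps^3}{24}\cK_1+O(\upsilon_\eps).
\]
Also $\|e_1\|^2\le C\upsilon_\eps$ and $\|e_2\|^2\le\int\min(s^2,s^4)\,d\rho\le C_d\cK_j\eps^{j+2}$. Finally, $\Upsilon(t)/|t|^{j+2}$ is at most one and vanishes as $t\to0$. So \eqref{eq:sobolev} and dominated convergence give $\upsilon_\eps\le C_d\cK_j\eps^{j+2}$ and $\upsilon_\eps=o(\eps^{j+2})$. This proves \eqref{eq:dualcost}.

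Let $\delta_\eps:=\cF_\eps(\phi_\eps)+H(\ell_\eps|\mu_\eps)$. Combining \eqref{eq:pyth}, \eqref{eq:gap2}, \eqref{eq:langevincost} and \eqref{eq:dualcost}, we get
\begin{equation}\label{eq:delta}
H(\ell_\eps|\pi_\eps)+2\int\Psi(w_\eps-\phi_\eps)\,d\rho\le\delta_\eps\le R_\eps+R'_\eps .
\end{equation}
This proves part (2). It also proves $\limsup\eps^{-4}H(\ell_\eps|\pi_\eps)\le\limsup\eps^{-4}\delta_\eps\le\cK_2/144$ when $\cK_2<\infty$.

\textbf{Step 4.} If $H_\eps$ is either $H(\ell_\eps|\pi_\eps)$ or $H(\pi_\eps|\ell_\eps)$, then $\liminf\eps^{-4}H_\eps\ge\cK_2/144$.

Let $\sh_\eps^2=\int(\sqrt{\ell_\eps}-\sqrt{\pi_\eps})^2$. Recall that $\sh_\eps^2\le H_\eps$ and $\int|\ell_\eps-\pi_\eps|\le2\sh_\eps$. Fix a compact set $A$ and a probability density $k\in C_c^\infty(\R^d)$. Let $M$ be a smooth field of symmetric matrices supported in $A$. For later use we allow $M$ to depend on $\eps$, with $|M|+\sqrt\eps|\nabla M|$ uniformly bounded. Define
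\[
\Theta_\eps(x,y):=\eps\sum_{i,l}\partial_{x_i}\partial_{y_l}\Big[M_{il}(x)\,\eps^{-d/2}k\Big(\frac{y-x}{\sqrt\eps}\Big)\Big].
\]
It is supported in $A_\eps=\{x\in A,\ (y-x)/\sqrt\eps\in\operatorname{supp}k\}$, and
\begin{equation}\label{eq:Theta}
\eps^{d/2}\Theta_\eps(x,x+\sqrt\eps z)=-M(x):\nabla^2k(z)+\sqrt\eps\,\Div M(x)\cdot\nabla k(z).
\end{equation}

We first simplify $\ell_\eps$ on $A_\eps$. Choose $\bar\cU\in C_c^1$ equal to $\cU$ within distance $1$ of $A$, and set
\[
J=\int_0^\eps\bar\cU(X_t)\,dt,\qquad\bar c(x,y)=\E^{x,y}J,\qquad\bar\ell=\psi(x)\psi(y)p_\eps e^{-\bar c},\qquad\ell'=\psi(x)\psi(y)p_\eps\E^{x,y}e^{-J}.
\]
On $A_\eps$, the variable $J$ is $O(\eps)$ and has variance $O(\eps^3)$ under the bridge, because $\bar\cU$ is Lipschitz. So $\ell'=(1+O(\eps^3))\bar\ell$ there. Let $\mathcal E$ be the event that $X_0\in A$ and $\sup_{t\le\eps}|X_t-X_0|\ge1$. Then $\int_{A_\eps}|\ell_\eps-\ell'|\le Q(\mathcal E)+CW(\mathcal E)$. This is $O(e^{-1/C\eps})$, since $b$ is locally bounded. Consequently
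\begin{equation}\label{eq:local}
\int_{A_\eps}|\ell_\eps-\bar\ell|=O(\eps^3),\qquad\int_{A_\eps}\big(\sqrt{\pi_\eps}-\sqrt{\bar\ell}\big)^2\le2\sh_\eps^2+O(\eps^6).
\end{equation}

Let $\gamma$ be the standard Gaussian density and $f_\eps:=\Theta_\eps/\bar\ell$. Uniformly on $A_\eps$ we have $\eps^{d/2}\bar\ell(x,x+\sqrt\eps z)=(1+o(1))\rho(x)\gamma(z)$. By \eqref{eq:Theta}, the functions $f_\eps$ are uniformly bounded for small $\eps$. By Lemma \ref{lem:apriori}, the ratio $\pi_\eps/\bar\ell=\exp(\bar c-w_\eps\oplus w_\eps)$ is bounded below on $A_\eps$ by some $t_0>0$ independent of $\eps$. For $t\ge t_0$ we have $|t-1-\log t|\le C(\sqrt t-1)^2$. Hence \eqref{eq:local} gives
\[
\int f_\eps\,d(\pi_\eps-\ell_\eps)=\iint\Theta_\eps\,(\bar c-w_\eps\oplus w_\eps)\,dx\,dy+O(\sh_\eps^2+\eps^3).
\]
The potentials drop out, because $\Theta_\eps$ is a mixed derivative. Next, with $Z\sim\gamma$,
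\[
\bar c(x,y)=\eps\int_0^1\E\,\bar\cU\big((1-s)x+sy+\sqrt{\eps s(1-s)}Z\big)ds .
\]
If $\bar\cU$ is smooth, then $\partial_{x_i}\partial_{y_l}$ acts on the integrand as $s(1-s)\partial_{il}$. Integrating by parts, and then approximating $\bar\cU$ uniformly by smooth functions, we obtain
\begin{equation}\label{eq:test}
\int f_\eps\,d(\pi_\eps-\ell_\eps)=\frac{\eps^2}6\,\E\int\sum_{i,l}\partial_{il}M_{il}(x)\,\bar\cU(x+\sqrt\eps N)\,dx+O(\sh_\eps^2+\eps^3).
\end{equation}
Here $N=SZ'+\sqrt{S(1-S)}Z$, where $S,Z',Z$ are independent, $S$ has density $6s(1-s)$ on $[0,1]$, and $Z'\sim k$.

Now let $M$ be independent of $\eps$. We may assume that $\liminf\eps^{-4}H_\eps$ is finite and work along a sequence attaining it, so that $\sh_\eps^2=O(\eps^4)$. Write $\langle\nabla^2\cU,M\rangle$ for the distributional pairing. By \eqref{eq:test},
\[
\eps^{-2}\int f_\eps\,d(\pi_\eps-\ell_\eps)\longrightarrow\tfrac16\langle\nabla^2\cU,M\rangle .
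\]
By \eqref{eq:Theta} and \eqref{eq:local}, both $\int f_\eps^2d\ell_\eps$ and $\int f_\eps^2d\pi_\eps$ converge to
\[
\varsigma^2:=\iint\frac{(M(x):\nabla^2k(z))^2}{\rho(x)\gamma(z)}\,dx\,dz .
\]
For probability measures $\nu,\nu'$ and bounded $f$, we have $H(\nu|\nu')\ge\int f\,d\nu-\int(e^f-1)\,d\nu'$. Apply this with $f=\eps^2f_\eps$ for $H(\pi_\eps|\ell_\eps)$, and with $f=-\eps^2f_\eps$ for $H(\ell_\eps|\pi_\eps)$. In both cases
\[
\liminf_{\eps\downarrow0}\eps^{-4}H_\eps\ge\tfrac16\langle\nabla^2\cU,M\rangle-\tfrac12\varsigma^2 .
\]
Take $k\propto\zeta_R\gamma$ and let $R\to\infty$. Since $\nabla^2\gamma=(z\otimes z-\Id)\gamma$ and $M$ is symmetric, $\varsigma^2\to2\int|M|^2\rho^{-1}dx$. Therefore
\[
\liminf_{\eps\downarrow0}\eps^{-4}H_\eps\ge\sup_M\Big\{\frac16\langle\nabla^2\cU,M\rangle-\int\frac{|M|^2}\rho\,dx\Big\}.
\]
By the Riesz representation theorem, the supremum is finite only if $\nabla^2\cU\in L^2(\rho)$, and then it equals $\cK_2/144$. Part (1) is proved.

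\textbf{Step 5.} If $g$ is convex and $\cK_1<\infty$, then for all $\eps>0$
\begin{equation}\label{eq:convexcost}
H(\pi_\eps|\mu_\eps)\ge\frac\eps8I(\rho)-\frac{\eps^3}{24}\cK_1 .
\end{equation}
Together with \eqref{eq:pyth} and \eqref{eq:langevincost}, this proves part (3).

We claim that every $\sigma\in\cP_2(\R^d)$ with $I(\sigma)<\infty$ satisfies
\begin{equation}\label{eq:tangent}
I(\sigma)\ge I(\rho)-8\,\cK_1^{1/2}\,\Was(\rho,\sigma),
\end{equation}
where $\Was$ is the quadratic Wasserstein distance. (Related convexity properties of the Fisher information along Schr\"odinger bridges are studied in \cite{Con19}.) Let $T=\nabla\varphi$ be the Brenier map from $\rho$ to $\sigma$, and let $\mathsf A$ be the Alexandrov Hessian of $\varphi$, which is positive definite almost everywhere. For $t>0$ let $\sigma_t$ be the image of $\rho$ under $\nabla(\varphi+tg)$, the gradient of a convex function. Write $\Ent(\sigma)=\int\sigma\log\sigma$. We use the change of variables formula \cite{McC97}, \cite[Lemma 5.5.3]{AGS08}, and the HWI inequality $\Ent(\sigma)-\Ent(\sigma')\le I(\sigma)^{1/2}\Was(\sigma,\sigma')$ \cite{OV00}, \cite[Chapter 10]{AGS08}. They give
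\[
\int\log\frac{\det(\mathsf A+t\nabla^2g)}{\det\mathsf A}\,d\rho=\Ent(\sigma)-\Ent(\sigma_t)\le t\sqrt{I(\sigma)I(\rho)} .
\]
Divide by $t$ and apply Fatou's lemma. Since $\mathsf A^{-1}\ge2\Id-\mathsf A$ and $\nabla^2g\ge0$,
\[
\frac{I(\sigma)+I(\rho)}2\ge\int\mathsf A^{-1}:\nabla^2g\,d\rho\ge2\int\Delta g\,d\rho-\int\mathsf A:\nabla^2g\,d\rho .
\]
By \eqref{eq:ibp1} and \eqref{eq:moments}, $\int\Delta g\,d\rho=I(\rho)=4\int x\cdot\xi\,d\rho$. The distributional Hessian of $\varphi$ dominates $\mathsf A\,dx$, and $\Div(\rho\nabla^2g)=-4\rho\,\xi$. Testing this Hessian against $\zeta_R\rho\nabla^2g$ and letting $R\to\infty$ gives $\int\mathsf A:\nabla^2g\,d\rho\le4\int T\cdot\xi\,d\rho$. The cutoff error vanishes because $T,\nabla^2g\in L^2(\rho)$. Hence $I(\sigma)\ge I(\rho)-8\int(T-x)\cdot\xi\,d\rho$, which implies \eqref{eq:tangent}.

Take a curve of finite action in \eqref{eq:BB} and write $\dot\rho_t=\|v_t\|_{L^2(\rho_t)}$. Bound $\Was(\rho,\rho_t)$ by the length of the curve between $t$ and the nearer endpoint of $[0,1]$. This gives $\int_0^1\Was(\rho,\rho_t)dt\le\int_0^1|t-\frac12|\dot\rho_t\,dt$. By \eqref{eq:tangent}, the action is at least
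\[
\frac\eps8I(\rho)+\int_0^1\Big(\frac{\dot\rho_t^2}{2\eps}-\eps\,\cK_1^{1/2}\big|t-\tfrac12\big|\dot\rho_t\Big)dt\ge\frac\eps8I(\rho)-\frac{\eps^3\cK_1}2\int_0^1\big(t-\tfrac12\big)^2dt .
\]
This is \eqref{eq:convexcost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
By Theorem \ref{thm:main}, only the upper bounds on $H(\pi_\eps|\ell_\eps)$ remain. Let $j\in\{1,2\}$ with $\cK_j<\infty$, and put $q=j+2$. Define $\tilde c$ and $r$ as in Step 1 with $\phi=\phi_\eps$. By \eqref{eq:pyth}, \eqref{eq:gap1} and \eqref{eq:gap2},
\[
\int\Psi(\tilde c)\,d\ell_\eps=\delta_\eps,\qquad\delta'_\eps:=\int\Psi(r\oplus r)\,d\pi_\eps=\delta_\eps-H(\ell_\eps|\pi_\eps).
\]
We have $\delta'_\eps=o(\eps^q)$. For $j=1$ this follows from \eqref{eq:delta}, and for $j=2$ from \eqref{eq:delta} and Step 4.

The function $P_t\cV$ is convex in space and increasing in $t\le\tau$. So, for $\eps\le\tau$, Jensen's inequality gives
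\[
c_\eps(x,y)\le\E^{x,y}\int_0^\eps\cV(X_t)\,dt\le\frac\eps2\big(P_\tau\cV(x)+P_\tau\cV(y)\big).
\]
Hence $\tilde c\le\frac\eps2f\oplus f$, where $f=P_\tau\cV+|\cU|$ lies in $L^q(\rho)$ by Lemma \ref{lem:GN}. Fix $\eta\in(0,\frac12]$ and let $\hat c=\min(\tilde c,\eta)$. Both marginals of $\pi_\eps$ are $\rho$, so
\[
\int(\tilde c-\hat c)\,d\pi_\eps\le\eta^{1-q}\int_{\{\tilde c>\eta\}}\tilde c^{\,q}\,d\pi_\eps\le2\eta^{1-q}\eps^q\int_{\{\eps f>\eta\}}f^q\,d\rho=o(\eps^q).
\]
Since $e^{r\oplus r}\pi_\eps=e^{\tilde c}\ell_\eps$,
\[
H(\pi_\eps|\ell_\eps)=\int(\tilde c-r\oplus r)\,d\pi_\eps=\int\tilde c\,d\pi_\eps+\delta'_\eps-\int(e^{\tilde c}-1)\,d\ell_\eps .
\]
The inequality $t\le e^t-1$ at $t=\eta\hat c+r\oplus r$ reads $\eta\hat c\le\Psi(r\oplus r)+e^{r\oplus r}(e^{\eta\hat c}-1)$. Integrating it against $\pi_\eps$, we arrive at
\[
H(\pi_\eps|\ell_\eps)\le(1+\eta^{-1})\delta'_\eps+\int\Xi(\tilde c)\,d\ell_\eps+o(\eps^q),\qquad\Xi(t):=\frac{e^{\eta\min(t,\eta)}-1}\eta\,e^t-e^t+1 .
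\]
Let $C_\eta=\eta^{-1}(1+\eta)((1+\eta)e^{\eta^2}-1)$. Then $\Xi(0)=\Xi'(0)=0$ and $\Xi''\le C_\eta\Psi''$ on $(-\infty,\eta)$. On $(\eta,\infty)$, $\Xi$ decreases while $\Psi$ increases. Thus $\Xi\le C_\eta\Psi$ everywhere, and
\[
H(\pi_\eps|\ell_\eps)\le C_\eta\delta_\eps+o(\eps^q).
\]
Since $C_\eta\to1$ as $\eta\downarrow0$, the theorem follows from \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) The bridge can jump over deep valleys of $\rho$, while the diffusion has to cross them. Let $\theta\ge0$ be smooth and $4$-periodic, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,3]$. Set
\[
\chi(x)=e^{-x^2}\theta(x)+\exp(-e^{x^4}),\qquad\rho\propto\chi^8 .
\]
Then $\chi$ is a positive Schwartz function and $\rho$ is subgaussian. The functions $b$ and $\cU''$ are polynomials of degree at most four in the ratios $\chi^{(i)}/\chi$, $1\le i\le4$. So $(b^2+|\cU''|^2)\rho\le C\sum_{i=0}^4|\chi^{(i)}|^8$, and $I(\rho)$ and $\cK_2$ are finite.

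Fix $\eps$ and let $E_n=[4n-2,4n-1]\times[4n+2,4n+3]$. Lemma \ref{lem:apriori} gives $a_\eps\ge\rho/C$, and hence $\pi_\eps(E_n)\ge e^{-Cn^2}$ for $n\ge1$, with $C$ depending on $\eps$. Let $f_n$ be $0$ to the left of $4n$, $1$ to the right of $4n+1$, and affine in between. By the spectral theorem,
\[
\ell_\eps(E_n)\le\E_Q\big(f_n(X_\eps)-f_n(X_0)\big)^2\le\eps\|f_n'\|_2^2\le C\exp(-e^{n^4}).
\]
Therefore $H(\pi_\eps|\ell_\eps)\ge-\pi_\eps(E_n)\log\ell_\eps(E_n)-\log2$, which tends to infinity with $n$.

(2) We may assume $\omega(\eps)\ge\eps$. Fix $k$ as in Step 4, and $\eta>0$ with $\E e^{i\eta N}\ne0$. Let $h\in C^3$ be supported in $[-1,1]$. Apply \eqref{eq:test} to the real and imaginary parts of $M(x)=\chi(x)e^{-i\nu x}$, where $\nu=\eta/\sqrt\eps$ and now $\chi\in C_c^\infty$ equals one on $[-2,2]$. We can choose $\bar\cU$ so that $\bar\cU+h''/4\in C_c^2$. After two integrations by parts, this part of $\bar\cU$ contributes $O(\eps^2)$ to \eqref{eq:test}. Write $\widehat f(\nu)=\int f(x)e^{-i\nu x}dx$. The remaining part $-h''/4$ contributes
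\[
\frac{\eps^2\nu^2}{24}\,\widehat{h''}(\nu)\,\E e^{i\eta N},
\]
up to an exponentially small error from the event $\sqrt\eps|N|>1$. The left side of \eqref{eq:test} is $O(\sh_\eps)$. Consequently
\[
\big|\widehat{h'''}(\eta/\sqrt\eps)\big|\le C\big(\eps^{-3/2}\sh_\eps+\sqrt\eps\big)
\]
for small $\eps$, with $C$ depending on $h$.

On the Banach space of $C^3$ functions supported in $[-1,1]$, the norms of the functionals $h\mapsto\widehat{h'''}(\nu)$ stay away from zero as $\nu\to\infty$. To see this, test them on $\nu^{-3}h_0(x)\cos\nu x$ for a fixed bump $h_0$. By the uniform boundedness principle, there is $h$ for which $|\widehat{h'''}(\eta\sqrt n)|^2/\omega(1/n)$ is unbounded in $n$. For this $h$, the ratio $\sh_\eps^2/(\eps^3\omega(\eps))$ is unbounded along $\eps=1/n$. Both relative entropies are at least $\sh_\eps^2$.
\end{proof}

\textbf{The Schr\"odinger Cost to Fourth Order.}
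The proof of Theorem \ref{thm:main} identifies the first nonzero term beyond the expansion in \cite[Corollary 1]{AHMP25}, and it shows that the term after that vanishes.

\begin{corollary}\label{cor:cost}
Under Assumption \ref{ass:basic}, $H(\pi_\eps|\mu_\eps)=\frac\eps8I(\rho)+o(\eps)$. If $\cK_j<\infty$, with $j\in\{1,2\}$, then
\[
H(\pi_\eps|\mu_\eps)=\frac\eps8I(\rho)-\frac{\eps^3}{24}\int|\nabla\cU|^2d\rho+o(\eps^{j+2}).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:gap2} with $\phi=0$, we have $\langle\psi,(1-P_\eps)\psi\rangle\le H(\pi_\eps|\mu_\eps)\le\frac\eps8I(\rho)$. The left side is $\frac\eps8I(\rho)+o(\eps)$ because $\psi\in W^{1,2}(\R^d)$. In the second claim, the lower bound follows from \eqref{eq:gap2} and \eqref{eq:dualcost}. The upper bound follows from \eqref{eq:pyth} and \eqref{eq:langevincost}. When $j=2$ we also use Theorem \ref{thm:main}(1), by which $R_\eps-H(\ell_\eps|\pi_\eps)\le o(\eps^4)$.
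\end{proof}

\section{Second Order Approximation to the Entropic Brenier Map}\label{sec:applications}
We now draw two consequences, and prove them in Section \ref{sec:proofs}. The first removes the semiconvexity, tail and growth hypotheses from \cite[Theorem 2]{AHMP25}. It also finds the leading bias of $2(\cB_\eps-\Id)/\eps$ as an approximation to the score.

\begin{theorem}\label{thm:score}
Under Assumption \ref{ass:basic}, $\eps^{-1}(\cB_\eps-\Id)\to\frac12\nabla\log\rho$ in $L^2(\rho)$. If $\cK_1<\infty$, then
\[
\Big\|\cB_\eps-\Id-\frac\eps2\nabla\log\rho\Big\|_2\le C_d\,\cK_1^{1/2}\eps^2\qquad\text{for all }\eps>0,
\]
and, in $L^2(\rho)$,
\[
\lim_{\eps\downarrow0}\frac1{\eps^2}\Big(\cB_\eps-\Id-\frac\eps2\nabla\log\rho\Big)=\frac12\nabla\cU .
\]
\end{theorem}

The second concerns the Markov operators $T_\eps f(x):=\E_{\pi_\eps}[f(Y)|X=x]$. It gives a quantitative form, for bounded functions, of the approximate semigroup property in \cite[Theorem 3]{AHMP25}.

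\begin{corollary}\label{cor:semigroup}
Let Assumption \ref{ass:basic} hold with $\cK_1<\infty$, and let $f$ be bounded and measurable. If $f$ is in the domain of $L$, then $\eps^{-1}(T_\eps f-f)\to Lf$ in $L^2(\rho)$. For all $t>0$ and $n\ge1$,
\[
\big\|T_{t/n}^nf-G_tf\big\|_2\le C_d\|f\|_\infty\min\Big(\frac{\cK_1t^3}n,\frac{\cK_2t^4}{n^2}\Big)^{1/2}.
\]
\end{corollary}

\subsection{A Technical Lemma and Proofs}\label{sec:proofs}
Define
\[
D(\eps):=\frac\eps8I(\rho)-H(\pi_\eps|\mu_\eps)\ge0,\qquad v_\eps:=\frac{\cB_\eps-\Id}\eps-b .
\]
Differentiating the heat kernel in \eqref{eq:pi} gives $\eps^{-1}(\cB_\eps-\Id)=\nabla\log P_\eps a_\eps$, and so $v_\eps=\nabla w_\eps$. The next lemma bounds $v_\eps$ by increments of the cost. It is a one-sided form of the formula for the derivative of the entropic cost in \cite{CT21}.

\begin{lemma}\label{lem:derivative}
For all $\eps>0$ and $\theta>1$,
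\[
D(\eps)+\frac\eps2\|v_\eps\|_2^2\le\frac{2\big(\theta D(\theta\eps)-D(\eps)\big)}{\theta^2-1}.
\]
\end{lemma}
\begin{proof}
Let $V=\nabla\log P_\eps a_\eps$ and $m=\E_{\pi_\eps}|Y-X|^2<\infty$. Then $V\in L^2(\rho)$ and
\[
\Div V+|V|^2=\frac{\Delta P_\eps a_\eps}{P_\eps a_\eps}=\frac1{\eps^2}\E_{\pi_\eps}\big[|Y-X|^2\,\big|\,X=\cdot\,\big]-\frac d\eps .
\]
By \eqref{eq:ibp1}, $\|v_\eps\|_2^2=\|V-b\|_2^2=\frac14I(\rho)+m/\eps^2-d/\eps$. On the other hand, for $t>\eps$,
\[
H(\pi_t|\mu_t)\le H(\pi_\eps|\mu_t)=H(\pi_\eps|\mu_\eps)+\frac m2\Big(\frac1t-\frac1\eps\Big)+\frac d2\log\frac t\eps .
\]
So the lower right derivative of $D$ at $\eps$ is at least $\frac12\|v_\eps\|_2^2$. By \eqref{eq:BB}, the function $s\mapsto\sqrt sD(\sqrt s)$ is a supremum of affine functions, and hence convex. Its right derivative at $s=\eps^2$ is at least $(D(\eps)+\frac\eps2\|v_\eps\|_2^2)/2\eps$. It is also at most the slope of the chord over $[\eps^2,\theta^2\eps^2]$.
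\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
Lemma \ref{lem:derivative} with $\theta=2$ gives $\|v_\eps\|_2^2\le8D(2\eps)/3\eps$. This tends to zero by Corollary \ref{cor:cost}. If $\cK_1<\infty$, then $D(\eps)\le C_d\cK_1\eps^3$ by \eqref{eq:gap2} and \eqref{eq:dualcost}, which proves the stated inequality.

For the last claim, insert $D(\eps)=\cK_1\eps^3/24+o(\eps^3)$ in Lemma \ref{lem:derivative}:
\[
\frac{\cK_1}{24}+\frac12\limsup_{\eps\downarrow0}\Big\|\frac{v_\eps}\eps\Big\|_2^2\le\frac{(\theta^2+1)\cK_1}{12}.
\]
Letting $\theta\downarrow1$ yields $\limsup\|v_\eps/\eps\|_2\le\|\xi/2\|_2$. Next, $\Psi(t)\ge\frac13\min(t^2,|t|)$, so \eqref{eq:delta} gives $\|w_\eps-\phi_\eps\|_1=o(\eps^{3/2})$. Thus $w_\eps/\eps\to\cU/2$ in $L^1_{\mathrm{loc}}$, and $v_\eps/\eps=\nabla w_\eps/\eps$ converges to $\xi/2$ in distributions. Being bounded, it converges weakly in $L^2(\rho)$. The bound on the norms makes the convergence strong.
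\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semigroup}]
Apply Pinsker's inequality to the conditional laws given the first coordinate, and integrate with the chain rule for relative entropy. This gives
\[
\|T_\eps f-G_\eps f\|_2^2\le2\|f\|_\infty^2H(\ell_\eps|\pi_\eps).
\]
The first claim follows from Theorem \ref{thm:main}(2). For the second, write $T_\eps^n-G_\eps^n=\sum_{i=0}^{n-1}T_\eps^i(T_\eps-G_\eps)G_\eps^{n-1-i}$ with $\eps=t/n$. Since $T_\eps$ contracts $L^2(\rho)$ and $G_\eps$ contracts $L^\infty$, Theorem \ref{thm:main}(2) again applies to each term.
\end{proof}

\end{document}
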